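\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm,bm,hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\eps}{\varepsilon}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\sn}{\mathsf{n}}
\newcommand{\sa}{\mathsf{a}}
\newcommand{\sw}{\mathsf{w}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\sE}{\mathsf{E}}
\newcommand{\sF}{\mathsf{F}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Zeros of $\GL_2$ $L$-functions in short intervals]{A log-free zero density estimate near the critical line for $\GL_2$ $L$-functions in short intervals}
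\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11F66, 11M26, 11M41}
\keywords{$L$-functions; zero density estimate; mollified moments; short intervals}

\begin{abstract}
We show that a $\GL_2$ $L$-function has $O\big(H^{\frac{4(1-\sigma)}{3-2\sigma}}/((2\sigma-1)(1-\sigma))\big)$ zeros $\beta+i\gamma$ with $\beta\geq\sigma$ and $T<\gamma\leq T+H$, uniformly for $\frac12<\sigma<1$ and $T^{2/3+\eta}\leq H\leq T$. In particular, the Selberg-type estimate $N_\pi(\sigma,T)\ll T^{1-c(\sigma-\frac12)}\log T$, previously known for $c<\frac{25}{128}$, holds unconditionally with $c=1$, and it remains true in short intervals.
\end{abstract}

\maketitle

\section{Introduction and statement of results}

\subsection{Main results}

Write $N(\sigma,T)$ for the number of zeros $\beta+i\gamma$ of the Riemann zeta function in the box $\beta\geq\sigma$, $|\gamma|\leq T$. Selberg \cite{Selberg} showed that
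\begin{equation}\label{eq:selberg}
N(\sigma,T)\ll T^{1-c(\sigma-\frac12)}\log T,\qquad \sigma\geq\tfrac12,
\end{equation}
with $c=\frac14$. This bound has the right order of magnitude at $\sigma=\frac12$, so it carries information about zeros whose distance from the critical line is only a large multiple of $1/\log T$. Jutila \cite{Jutila} obtained every $c<1$, and Conrey announced every $c<\frac87$.\footnote{A proof of the Riemann hypothesis for Dirichlet $L$-functions was announced in November 2026; see \cite{Liu}. We do not use it, and we know of no extension to general $\GL_2$ $L$-functions.}

Denote by $\mathscr{A}$ the set of unitary cuspidal automorphic representations of $\GL_2(\mathbb{A}_\Q)$. For $\pi\in\mathscr{A}$, we count the zeros $\rho=\beta+i\gamma$ of $L(s,\pi)$, with multiplicity, by
\begin{align*}
N_\pi(\sigma,T)&:=\#\{\rho\colon \beta\geq\sigma,~|\gamma|\leq T\},\\
N_\pi(\sigma;T,H)&:=\#\{\rho\colon \beta\geq\sigma,~T<\gamma\leq T+H\}.
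\end{align*}
Luo \cite{Luo} established \eqref{eq:selberg} for $N_\pi(\sigma,T)$ with $c=\frac1{72}$ in the case of holomorphic forms. The closest predecessor of this paper is the work of Beckwith, Liu, Thorner, and Zaharescu \cite[Theorem 1.1]{BLTZ}. They treat all $\pi\in\mathscr{A}$ and allow any $c<\frac14-\frac\theta2$, where $\theta$ is an exponent toward the Ramanujan conjecture. This means $c<\frac{25}{128}$ unconditionally and $c<\frac14$ under that conjecture.

Much better exponents are available at the price of a factor $T^\eps$. The Ingham-type bound
\begin{equation}\label{eq:ivic}
N_\pi(\sigma,T)\ll T^{\frac{4(1-\sigma)}{3-2\sigma}+\eps}
\end{equation}
goes back to Ivi\'c \cite{Ivic}. Cossaboom \cite{Cossaboom} recently improved it for $\sigma>\frac7{10}$, and estimates with a similar loss in short intervals are due to Ye and Zhang \cite{YZ} (see also \cite{Ye}). Bounds of this kind say nothing when $\sigma-\frac12=o(1)$. Our main result reaches the exponent in \eqref{eq:ivic} with no loss at the critical line, and it does so in short intervals.

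\begin{theorem}\label{thm:ZDE}
Let $\pi\in\mathscr{A}$ and $\eta>0$. If $T\geq2$, $T^{\frac23+\eta}\leq H\leq T$, and $\frac12\leq\sigma\leq1$, then
\[
N_\pi(\sigma;T,H)\ll_{\pi,\eta} H^{\frac{4(1-\sigma)}{3-2\sigma}}\min\Big\{\log T,\ \frac{1}{(2\sigma-1)(1-\sigma)}\Big\}.
\]
\end{theorem}

\begin{corollary}\label{cor:selberg}
Let $\pi$, $\eta$, $T$, and $H$ be as in Theorem \ref{thm:ZDE}. If $\sigma\geq\frac12$, then
\begin{align*}
N_\pi(\sigma;T,H)&\ll_{\pi,\eta} H^{1-(\sigma-\frac12)}\min\{\log T,(\sigma-\tfrac12)^{-1}\},\\
N_\pi(\sigma,T)&\ll_{\pi} T^{1-(\sigma-\frac12)}\min\{\log T,(\sigma-\tfrac12)^{-1}\}.
\end{align*}
\end{corollary}

\begin{proof}
We may assume that $\sigma\leq 1$. With $\delta=\sigma-\frac12$, the exponent in Theorem \ref{thm:ZDE} is $1-\delta/(1-\delta)\leq1-\delta-\delta^2$. The factor $1-\sigma$ is harmless for $\sigma\leq\frac34$, and $H^{-\delta^2}$ absorbs $\log T$ for $\sigma\geq\frac34$. For the second bound, apply the first to $\pi$ and its contragredient on dyadic intervals.
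\end{proof}

\begin{remark}
Corollary \ref{cor:selberg} improves \cite[Theorem 1.1]{BLTZ} in three ways. The constant $c=1$ is unconditional, and it is four times what was known under the Ramanujan conjecture. The factor $\log T$ can be replaced by $(\sigma-\frac12)^{-1}$. Finally, the interval may be as short as $T^{2/3+\eta}$. Thus, for $V\geq 1$, the proportion of zeros in such an interval with $|\beta-\frac12|\geq V/\log H$ is $O(e^{-V}/V)$.
\end{remark}

\begin{remark}
We do not reach $c=2$, which would be the density hypothesis. The exponent in \eqref{eq:ivic} has slope $-1$ at $\sigma=\frac12$, so any $c>1$ would already improve \eqref{eq:ivic} by a power of $T$ for each fixed $\sigma$ slightly larger than $\frac12$. The obstacle in our proof is a Dirichlet polynomial of length slightly above $H^{1/2}$, for which we have a sharp second moment but no sharp higher moment.
\end{remark}

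The automorphic input is a mollified second moment in short intervals. Fix a smooth function $\psi\colon\R\to[0,1]$ that equals $1$ on $(-\infty,\frac23]$ and vanishes on $[1,\infty)$. For $D\geq2$, put
\begin{equation}\label{eq:mollifier}
M(s)=\sum_{n\leq D}\frac{\mu_\pi(n)}{n^s}\psi\Big(\frac{\log n}{\log D}\Big),\qquad\text{where}\quad \sum_{n=1}^\infty\frac{\mu_\pi(n)}{n^s}=\frac1{L(s,\pi)}.
\end{equation}

\begin{theorem}\label{thm:moment}
Let $\pi\in\mathscr{A}$, $0<\eta\leq\frac16$, and $\kappa>0$. If $T\geq 2$, $T^{\kappa}\ll D\ll T^{\eta/4}$, and $T^{\frac23+\eta}\leq H\leq T$, then
\[
\int_T^{T+H}|L(\tfrac12+it,\pi)M(\tfrac12+it)|^2dt\ll_{\pi,\eta,\kappa}H.
\]
\end{theorem}

\begin{remark}
The threshold $\frac23$ is the one in Good's theorem \cite{Good} on the unmollified second moment. For long intervals, see \cite{AT} and \cite{BLTZ}.
\end{remark}

In \cite{BLTZ}, the constant $c$ is governed by the length of the mollifier. Here that length affects only the implied constant. We cut $L(s,\pi)M(s)-1$ into boundedly many pieces and use higher moments for the shorter ones, as one does in the zero detection method of Montgomery and Jutila. To do this without losing logarithms, we combine the pieces into one entire function by means of a Weierstrass factor in several variables (Lemma \ref{lem:weierstrass}).

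For Theorem \ref{thm:moment}, we use the Kirillov model approach to shifted convolution sums of Motohashi \cite{Motohashi} and Blomer and Harcos \cite{BH1,BH2}, which also underlies \cite{AT}. In short intervals the relevant vectors have very narrow support, and we control them by $L^4$-norms instead of Sobolev norms of high order. Localized vectors and $L^4$-norms play related roles in the work of Bernstein and Reznikov \cite{BR} and Blomer, Jana, and Nelson \cite{BJN}.

\subsection{Application to fractional parts}

The density estimate in \cite{BLTZ} was applied there to the distribution of the ordinates $\gamma$ modulo one, following Ford and Zaharescu. The asymptotic behind that application now holds in short intervals. Let $\Lambda_\pi(n)$ be the $n$-th Dirichlet coefficient of $-L'(s,\pi)/L(s,\pi)$, and put $\Lambda_\pi(x)=0$ for $x\notin\Z$.

\begin{corollary}\label{cor:fractional}
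Let $\pi$, $\eta$, $T$, and $H$ be as in Theorem \ref{thm:ZDE}. For each fixed $x>1$, we have
\[
\sum_{T<\gamma\leq T+H}x^{i\gamma}=-\frac{H}{2\pi}\frac{\Lambda_\pi(x)}{\sqrt x}+O_{\pi,\eta,x}\Big(\frac{H}{\log T}\Big).
\]
In particular, if the coordinates of $\bm\alpha\in\R^n$ are linearly independent over $\Q$, then the points $\gamma\bm\alpha$ with $T<\gamma\leq T+H$ become equidistributed in $\R^n/\Z^n$ as $T\to\infty$.
\end{corollary}

\section{Preliminaries}

Throughout, $\eps>0$ is arbitrarily small, $B>0$ is arbitrarily large, and $T$ is sufficiently large. Implied constants may depend on $\pi$, $\eta$, $\kappa$, $\eps$, and $B$. We write $e(x)=e^{2\pi ix}$ and $d^\times y=dy/y$. A twist of $\pi$ by $|\det|^{it_0}$ only translates $L(s,\pi)$ and $M(s)$ vertically by a bounded amount. In proving Theorems \ref{thm:ZDE} and \ref{thm:moment}, we may therefore assume that the central character of $\pi$ has finite order.

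\subsection{\texorpdfstring{$\GL_2$ $L$}{GL2 L}-functions}

A general reference is \cite[Chapter 5]{IK}. Let $q$ be the conductor of $\pi$, and write
\[
L(s)=L(s,\pi)=\sum_{n=1}^\infty\frac{\lambda(n)}{n^s}=\prod_p\prod_{j=1}^2(1-\alpha_j(p)p^{-s})^{-1}.
\]
By \cite{Kim,BB}, the exponent $\theta=\frac7{64}$ toward the Ramanujan and Selberg conjectures is admissible at every place. In particular, $|\alpha_j(p)|\leq p^\theta$. We also have
\begin{equation}\label{eq:RS}
\sum_{p\leq x}|\lambda(p)|^2\log p\ll x,\qquad\sum_{n\leq x}|\lambda(n)|^4\ll x^{1+\eps}.
\end{equation}
The first bound follows from the prime number theorem for $L(s,\pi\times\tilde\pi)$. The second follows from the Gelbart--Jacquet lift; see \cite[Section 3.3]{Cossaboom}.

The function $L(s)$ is entire, it grows polynomially in vertical strips, and $L(\frac12+it)\ll(1+|t|)^{\frac12+\eps}$. The functional equation reads $L(s)=\mathcal{X}(s)\overline{L(1-\bar s)}$, where $\mathcal{X}$ is holomorphic for $\re(s)\leq\frac12$ and
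\begin{equation}\label{eq:stirling}
\mathcal{X}(s)\ll(1+|\im(s)|)^{1-2\re(s)},\qquad -B\leq\re(s)\leq\tfrac12.
\end{equation}
For $H$ as in Theorem \ref{thm:ZDE}, the number of zeros with $T<\gamma\leq T+H$ is $\asymp H\log T$.

\subsection{The mollifier}

The entire function $\Psi(z)=-\int\psi'(x)e^{zx}dx$ satisfies $\Psi(0)=1$, decays rapidly in vertical strips, and has the properties
\begin{equation}\label{eq:Psi}
\psi(x)=\frac1{2\pi i}\int_{(c)}e^{-zx}\Psi(z)\frac{dz}z\quad(c>0),\qquad\Psi(z)\ll\frac{e^{2\re(z)/3}}{(1+|z|)^B}\quad(\re(z)\leq0).
\end{equation}
There is also a Schwartz function $\widehat\psi$ with $\psi(x)=\int\widehat\psi(u)e^{-iux}du$ for $x\geq0$. We use it as is customary for smooth sieve weights (compare \cite[Appendix D]{GT}). Put $\LL=\log D$ and $L(s)M(s)=\sum_n b(n)n^{-s}$. Then $b(1)=1$, $b(n)=0$ for $1<n\leq D^{2/3}$, and
\begin{equation}\label{eq:bu}
b(n)=\int_\R\widehat\psi(u)b_u(n)du,\qquad b_u(n):=\sum_{km=n}\mu_\pi(k)k^{-iu/\LL}\lambda(m).
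\end{equation}
We write $f^{*j}$ for the $j$-fold Dirichlet convolution of $f$, and $d_j=1^{*j}$.

\begin{lemma}\label{lem:sieve}
Fix $j\geq1$. There is a constant $C$ such that for $2\leq x\leq D^B$ and $u\in\R$,
\[
\sum_{n\leq x}\frac{|b_u(n)|^2}{n}\ll(2+|u|)^C,\qquad\sum_{n\leq x}\big(|b|^{*j}(n)\big)^2\ll_j\frac{x}{\log x}.
\]
\end{lemma}

\begin{proof}
For $v\geq0$, define a multiplicative function $g_v$ by
\[
g_v(p)=|\lambda(p)|\min\{2,v\LL^{-1}\log p\},\qquad g_v(p^r)=d_4(p^r)p^{r\theta}\quad(r\geq2).
\]
Then $|b_u|\leq g_v$ for $|u|\leq v$. Let $f=(g_v^{*j})^2$, so that $f(p)=j^2g_v(p)^2$ and $f(p^r)\leq d_{4j}(p^r)^2p^{2r\theta}$. By \eqref{eq:RS} and $\theta<\frac14$, we have, uniformly in $v$,
\begin{equation}\label{eq:HT}
\sum_{p\leq y}f(p)\log p\ll_j y,\qquad\sum_p\sum_{r\geq2}\frac{f(p^r)\log p^r}{p^r}\ll_j1.
\end{equation}
By \eqref{eq:RS} and partial summation, the primes $p\leq D^{1/(2+v)}$ contribute $O_j(1)$ to $\sum_{p\leq x}f(p)/p$, and the others contribute $O_j(\log(2+v))$. Bounding the sum by its Euler product gives $\sum_{n\leq x}f(n)/n\ll_j(2+v)^C$. The case $j=1$ is the first claim.

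By \cite[Theorem 01]{HT}, a nonnegative multiplicative function that satisfies \eqref{eq:HT} obeys
\[
\sum_{n\leq x}f(n)\ll_j\frac x{\log x}\sum_{n\leq x}\frac{f(n)}n .
\]
By \eqref{eq:bu}, we have $|b|^{*j}\leq\int_{\R^j}|\widehat\psi(u_1)\cdots\widehat\psi(u_j)|\,g_{\max_i|u_i|}^{*j}\,d\bm u$. The second claim now follows from Minkowski's inequality.
\end{proof}

\subsection{Cusp forms and the Kirillov model}\label{sec:kirillov}

We refer to \cite{BH1,BH2,CPS} for this material, and to \cite{Qi} for Bessel kernels with general central character. Let $G=\SL_2(\R)$, with a fixed Haar measure, and let
\begin{gather*}
\sn(x)=\begin{pmatrix}1&x\\0&1\end{pmatrix},\quad\sa(y)=\begin{pmatrix}y^{1/2}&0\\0&y^{-1/2}\end{pmatrix},\quad\sw=\begin{pmatrix}0&-1\\1&0\end{pmatrix},\\
\sA=\begin{pmatrix}1/2&0\\0&-1/2\end{pmatrix},\quad\sE=\begin{pmatrix}0&1\\0&0\end{pmatrix},\quad\sF=\begin{pmatrix}0&0\\1&0\end{pmatrix}.
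\end{gather*}
The Casimir element $\Omega=\sA^2-\sA+\sE\sF$ acts on an irreducible representation by a scalar $\nu^2-\frac14$. In the Kirillov model, we have
\begin{equation}\label{eq:lie}
\sA=y\partial_y,\qquad\sE=2\pi iy,\qquad\sF=(2\pi iy)^{-1}\big(\nu^2-(y\partial_y-\tfrac12)^2\big).
\end{equation}

Each $W\in C_c^\infty(0,\infty)$ is a smooth vector in the Kirillov model of $\pi_\infty$. Together with the newvectors at the finite places, it defines a cusp form $\phi_W$ on $G$. This form transforms under $\Gamma_0(q)$ by the nebentypus of $\pi$, it is bounded along with each of its derivatives, and
\begin{equation}\label{eq:fourier}
\phi_W(\sn(x)\sa(y))=\sum_{n\geq1}\frac{\lambda(n)}{\sqrt n}W(ny)e(nx).
\end{equation}
In the Kirillov model, $\sn(r)$ multiplies $W(u)$ by $e(ru)$, and $\sw$ acts through the Bessel kernel $\mathcal{J}$ of $\pi_\infty$. Hence, for $\mathfrak s\in\SL_2(\Z)$, the Whittaker expansion takes the form
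\begin{equation}\label{eq:cusp}
\phi_W(\mathfrak s\,\sn(x)\sa(y)\sw\sn(r))=\sum_{n\neq0}\frac{\lambda_{\mathfrak s}(n)}{\sqrt{|n|}}e\Big(\frac{nx}q\Big)\int_0^\infty\mathcal{J}\Big(\frac{nyu}q\Big)e(ru)W(u)\,d^\times u.
\end{equation}
The numbers $\lambda_{\mathfrak s}(n)$ come from the finite places and do not depend on $W$. At $p\mid q$, a fixed Kirillov function is $O(|y|_p^{1/2-\theta-\eps})$. Thus $\lambda_{\mathfrak s}(\pm n_1n_2)\ll n_1^{\theta+\eps}|\lambda(n_2)|$ for $n_1\mid q^\infty$ and $(n_2,q)=1$, and \eqref{eq:RS} gives
\begin{equation}\label{eq:cuspfourth}
\sum_{0<|n|\leq x}|\lambda_{\mathfrak s}(n)|^4\ll x^{1+\eps}.
\end{equation}
On each half-line, $|x|^{-1/2}\mathcal{J}(x)$ is a linear combination of $J_{2\nu}$, $Y_{2\nu}$, and $K_{2\nu}$ evaluated at $4\pi\sqrt{|x|}$. Therefore, for $x\geq1$, each of $\mathcal{J}(x)$ and $\mathcal{J}(-x)$ is a sum of two terms
\begin{equation}\label{eq:bessel}
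x^{1/4}\omega(x)e(\pm2\sqrt x),\qquad\text{with}\quad x^i\omega^{(i)}(x)\ll_i1,\quad\omega(x)=\omega_0+O(x^{-1/2})
\end{equation}
for some constant $\omega_0$, possibly zero.

Now let $\Gamma=\Gamma_0(Q)$. We write $\int\cdots d\varpi$ for the sum and integral over the nontrivial irreducible constituents $\varpi$ of $L^2(\Gamma\backslash G)$, both cuspidal and Eisenstein. Their parameters satisfy
\[
\nu_\varpi\in i\R\cup\{\tfrac12,\tfrac32,\ldots\}\cup(0,\theta],
\]
and we call $\varpi$ \emph{exceptional} in the last case. Suppose that $\Phi$ and all of its derivatives lie in $L^2(\Gamma\backslash G)$. For $h\geq1$, we have, locally uniformly in $y>0$,
\begin{equation}\label{eq:spectral}
\Phi_h(y):=\int_0^1\Phi(\sn(x)\sa(y))e(-hx)dx=\int\frac{\varrho_\varpi(h)}{\sqrt h}W_\varpi(hy)\,d\varpi.
\end{equation}
Here $W_\varpi$ is the $\varpi$-component of $\Phi$ in the unitary Kirillov model, and $\varrho_\varpi(h)$ does not depend on $\Phi$. The map $\Phi\mapsto W_\varpi$ commutes with the Lie algebra. With $\|W\|^2=\int_0^\infty|W|^2d^\times y$, we have
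\begin{equation}\label{eq:plancherel}
\int\|W_\varpi\|^2d\varpi\ll\int_{\Gamma\backslash G}|\Phi|^2.
\end{equation}
The Kirillov function of a smooth vector decays rapidly as $y\to\infty$. As $y\to0$, it is $O(y^{1/2-\theta-\eps})$ if $\varpi$ is exceptional and $O(y^{1/2-\eps})$ otherwise, with constants depending on the vector.

Up to absolute constants, the $\varrho_\varpi(h)$ are the normalized Fourier coefficients in the large sieve inequalities of Deshouillers and Iwaniec \cite[Theorem 2]{DI}. These give, uniformly in $Q$ and $R\geq1$,
\begin{equation}\label{eq:largesieve}
\int_{|\nu_\varpi|\leq R}\Big|\sum_{h\asymp h_0}a_h\varrho_\varpi(h)\Big|^2d\varpi\ll(R^2+h_0^{1+\eps})\sum_{h\asymp h_0}|a_h|^2.
\end{equation}

\section{Proof of Theorem \ref{thm:ZDE}}

In this section we assume Theorem \ref{thm:moment}, which is proved independently in Section \ref{sec:moment}. We may suppose that $\eta\leq\frac16$. We take
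\[
D=T^{\eta/16},\qquad J=\lceil48/\eta\rceil,\qquad w(t)=\operatorname{sech}\frac{\pi(t-T)}{2H}.
\]

\begin{lemma}\label{lem:weierstrass}
There are a polynomial $P(z_1,\ldots,z_J)$ with $P(\bm0)=0$ and a constant $C_J$ such that
\[
\log|1+z_1+\cdots+z_J|-\re P(\bm z)\leq C_J\sum_{j=1}^J|z_j|^{2j}\qquad\text{for all }\bm z\in\CC^J.
\]
\end{lemma}

\begin{proof}
Give the monomial $z_1^{k_1}\cdots z_J^{k_J}$ the weight $\sum_jk_j/(2j)$. Let $P$ be the sum of the terms of weight less than $1$ in the Taylor series of $\log(1+z_1+\cdots+z_J)$. These terms have degree less than $2J$. Put $r=\max_j|z_j|^{2j}$, so that a monomial of weight $\omega$ has modulus at most $r^\omega$.

If $r\leq(2J)^{-2J}$, then $\sum_j|z_j|\leq Jr^{1/(2J)}\leq\frac12$. The terms of degree at least $2J$ then sum to $O_J(r)$, and each of the finitely many other terms outside $P$ is $O_J(r)$. If $r>(2J)^{-2J}$, then $P(\bm z)\ll_Jr$ and $\log|1+\sum_jz_j|\leq\sum_j|z_j|\ll_Jr$.
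\end{proof}

\begin{lemma}\label{lem:weighted}
For $u\in\R$, we have $\int_\R w(t)|(LM)(\frac12+it+iu)|^2dt\ll H(1+|u|)^7$.
\end{lemma}

\begin{proof}
Let $I(R)$ be the integral of $|(LM)(\frac12+it)|^2$ over $|t-T|\leq RH$. The integral in the lemma is $\ll\sum_{r\geq1}e^{-r}I(r+|u|)$, so it suffices to show that $I(R)\ll R^7H$ for $R\geq1$.

Theorem \ref{thm:moment}, with $\kappa=\eta/32$, applies to $\pi$ and $\tilde\pi$ at all heights between $T^{1/4}$ and $3T^2$. If $RH\leq T/2$, it gives $I(R)\ll RH$ directly. If $T/2<RH\leq T^2$, we apply it dyadically on $T^{1/4}\leq|t|\leq3RH$. On $|t|\leq T^{1/4}$ we use the convexity bound and $M(\frac12+it)\ll D$. Again $I(R)\ll RH$. If $RH>T^2$, then $R\geq T$, and the same pointwise bounds give $I(R)\ll(RH)^3D^2\ll R^7$.
\end{proof}

Let $\sigma=\frac12+\delta$ with $\frac1{\log T}\leq\delta\leq\frac12-\frac1{\log T}$, and put $X=H^{1/(1-\delta)}$. Then
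\begin{equation}\label{eq:balance}
H\leq X\leq T^2,\qquad X^{1/(J+1)}\leq D^{2/3},\qquad HX^{-\delta}=X^{1-2\delta}=H^{\frac{4(1-\sigma)}{3-2\sigma}}.
\end{equation}
Define
\[
S_j(s)=\sum_{X^{1/(j+1)}<n\leq X^{1/j}}\frac{b(n)}{n^s}\quad(2\leq j\leq J),\qquad S_1=LM-1-\sum_{j=2}^JS_j.
\]
For $\re(s)>1$, we have $S_1(s)=\sum_{n>\sqrt X}b(n)n^{-s}$.

\begin{proposition}\label{prop:pieces}
For $1\leq j\leq J$, we have
\[
\int_\R w(t)|S_j(\sigma+it)|^{2j}dt\ll\frac{X^{1-2\delta}}{\delta(1-2\delta)\log T}.
\]
\end{proposition}

\begin{proof}
Suppose that $|a_n|\leq|b|^{*j}(n)$. We apply the mean value theorem \cite[Corollary 3]{MV} on intervals of length $H$, and then Lemma \ref{lem:sieve} on dyadic ranges of $n$. This gives
\begin{equation}\label{eq:MVT}
\int_\R w(t)\Big|\sum_{\sqrt X<n\leq X}\frac{a_n}{n^{\sigma+it}}\Big|^2dt\ll\sum_{\sqrt X<n\leq X}\frac{(H+n)|a_n|^2}{n^{1+2\delta}}\ll\frac1{\log T}\Big(\frac{HX^{-\delta}}\delta+\frac{X^{1-2\delta}}{1-2\delta}\Big),
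\end{equation}
which is acceptable by \eqref{eq:balance}. For $j\geq2$, the Dirichlet polynomial $S_j^j$ has this form.

For $j=1$, we write
\[
S_1(s)=\sum_{\sqrt X<n\leq X}\frac{b(n)}{n^s}\psi\Big(\frac{\log n}{\log X}\Big)+S_0(s),\qquad S_0(s)=(LM)(s)-\sum_{n}\frac{b(n)}{n^s}\psi\Big(\frac{\log n}{\log X}\Big).
\]
The first sum is covered by \eqref{eq:MVT}. By \eqref{eq:Psi} and a contour shift,
\[
S_0(\sigma+it)=-\frac1{2\pi i}\int_{(-\delta)}(LM)(\sigma+it+z)\Psi(z\log X)\frac{dz}z.
\]
Minkowski's inequality, \eqref{eq:Psi}, and Lemma \ref{lem:weighted} now show that
\[
\Big(\int_\R w(t)|S_0(\sigma+it)|^2dt\Big)^{1/2}\ll\frac{H^{1/2}X^{-2\delta/3}}{\delta}\int_\R\frac{(1+|u|)^4\,du}{(1+|u|\log X)^6}\ll\frac{H^{1/2}X^{-2\delta/3}}{\delta\log T}.
\]
Since $\delta\log T\geq1$, the square of this is at most $HX^{-\delta}/(\delta\log T)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ZDE}]
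With $\sigma$ as above, consider the entire function
\[
\Xi(s)=L(s)M(s)\exp\big(-P(S_1(s),\ldots,S_J(s))\big).
\]
It vanishes at each zero of $L(s)$ to at least the same order. By Lemma \ref{lem:weierstrass},
\[
\log|\Xi(s)|\leq U(s):=C_J\sum_{j=1}^J|S_j(s)|^{2j},
\]
and $U$ grows polynomially in vertical strips. Since $|b(n)|\leq d_4(n)n^\theta$, both $U(s)$ and $\log|\Xi(s)|$ are $O(2^{-H})$ for $\re(s)\geq H$.

Let $s_0=\sigma+H+iT$. The function $z(s)=\tan(\pi(s-s_0)/(4H))$ maps the strip $\sigma<\re(s)<\sigma+2H$ conformally onto the unit disc. The harmonic measure at $s_0$ is therefore $w(t)dt/(4H)$ on each side of the strip. For a zero $\rho$ with $\beta>\sigma$, the Green function with pole at $\rho$ takes at $s_0$ the value
\[
\log\frac1{|z(\rho)|}=\operatorname{artanh}\Big(w(\gamma)\sin\frac{\pi(\beta-\sigma)}{2H}\Big)\geq\frac{(\beta-\sigma)w(\gamma)}H.
\]
Add to $\log|\Xi|$ the Green functions of the zeros of $L(s)$ with $\beta>\sigma$ and $T<\gamma\leq T+H$. The result is subharmonic in the strip, is at most $U$ on the boundary, and has a polynomial upper bound. By the Phragm\'en--Lindel\"of principle, it is at most the Poisson integral of $U$. We evaluate at $s_0$, note that $w(\gamma)\gg1$, and apply Proposition \ref{prop:pieces}:
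\begin{equation}\label{eq:littlewood}
\sum_{\substack{\beta>\sigma\\T<\gamma\leq T+H}}(\beta-\sigma)\ll\int_\R w(t)U(\sigma+it)dt+H2^{-H}\ll\frac{H^{\frac{4(1-\sigma)}{3-2\sigma}}}{(2\sigma-1)(1-\sigma)\log T}.
\end{equation}

Now let $\frac12+\frac2{\log T}\leq\sigma\leq1$, and apply \eqref{eq:littlewood} at $\sigma'=\sigma-\frac1{\log T}$. Each zero counted by $N_\pi(\sigma;T,H)$ contributes at least $1/\log T$ to the left side. The power of $H$ changes by a bounded factor, and
\[
(2\sigma'-1)(1-\sigma')\gg\max\Big\{\frac1{\log T},(2\sigma-1)(1-\sigma)\Big\}.
\]
This proves the theorem in that range. For $\frac12\leq\sigma\leq\frac12+\frac2{\log T}$, the theorem follows from the trivial bound $N_\pi(\sigma;T,H)\ll H\log T$.
\end{proof}

\section{Proof of Theorem \ref{thm:moment}}\label{sec:moment}

After subdividing the interval, we may assume that $H=T^{\frac23+\eta}$. Put
\[
K=T/H=T^{\frac13-\eta}.
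\]
We call a smooth function $W$ a \emph{$K$-bump} if it is supported in $|y-1|\leq3/K$ and $W^{(i)}\ll_iK^{i+\frac12}$ for all $i\geq0$. By \eqref{eq:lie}, the operators $\sE$, $K^{-1}\sA$, and $K^{-2}\sF$ of $\pi_\infty$ send $K$-bumps to $K$-bumps. For a given $\eps$, each estimate below uses only finitely many derivatives of the weight functions.

\subsection{An \texorpdfstring{$L^4$}{L4} estimate}

\begin{lemma}\label{lem:L4}
If $W$ is a $K$-bump, then $\int_{\Gamma_0(q)\backslash G}|\phi_W|^4\ll K^\eps$.
\end{lemma}

\begin{proof}
In the coordinates $g=\sn(x)\sa(y)\sw\sn(r)$, Haar measure is a constant multiple of $y^{-2}dx\,dy\,dr$, and $\im(g\cdot iK)=yK/(r^2+K^2)$. Up to a null set, $\Gamma_0(q)\backslash G$ is covered by the elements $\mathfrak sg$ with $\mathfrak s$ in a fixed finite subset of $\SL_2(\Z)$, $0\leq x\leq q$, and $\im(g\cdot iK)\geq\frac12$.

We insert \eqref{eq:cusp} and \eqref{eq:bessel} and replace $(x,y)$ by $(qx,qz^2)$. After conjugating and changing the signs of $x$ and $r$ if necessary, it suffices to bound
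\begin{equation}\label{eq:L4int}
\int_\R\int_{z_r}^\infty\int_0^1\Big|\sum_{n\geq1}\frac{c(n)}{\sqrt n}e(nx)I(z\sqrt n,r)\Big|^4dx\frac{dz}{z^3}dr,\qquad z_r^2=\frac{r^2+K^2}{2qK},
\end{equation}
where $|c(n)|=|\lambda_{\mathfrak s}(\pm n)|$ and
\[
I(\xi,r)=\xi^{1/2}\int_0^\infty\omega(\xi^2u)e(2\xi\sqrt u-ru)W(u)u^{1/4}d^\times u.
\]
The region of integration in \eqref{eq:L4int} has measure $O(1)$, so we may alter the sum by $O(1)$.

Put $\Delta=K^\eps(K+|r|/K)$, and suppose that $|\xi-r|>\Delta$. In the variable $v=K(u-1)$, the phase of $I(\xi,r)$ has first derivative of size $|\xi-r|/K$, and its higher derivatives are $\ll\xi/K^2\ll|\xi-r|/K$. Moreover, $|\xi-r|/K\gg\max\{K^\eps,\xi/K^2\}$. Repeated integration by parts gives $I(\xi,r)\ll(K\xi)^{-B}$. We may thus discard any of the terms with $|z\sqrt n-r|>\Delta$.

\emph{The range $|r|>K^2$.} The remaining terms have $z\sqrt n=r(1+O(K^{\eps-1}))$. Hence $n\ll K$, and there are $O(K^\eps)$ such terms for each $(z,r)$. For given $n$ and $r$, the admissible $z$ have $z^{-3}dz$-measure $O(K^{\eps-1}n/r^2)$. The second derivative test gives $I(\xi,r)\ll K^{1/2}$. By \eqref{eq:cuspfourth}, this range contributes
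\[
\ll K^{1+4\eps}\sum_{n\ll K}\frac{|c(n)|^4}n\int_{K^2}^\infty\frac{dr}{r^2}\ll1.
\]

\emph{The range $|r|\leq K^2$.} Now $\Delta\asymp K^{1+\eps}$. Put $R=|r|+\Delta$. Only $z\leq R$ contributes, and $z_r\gg RK^{-\frac12-\eps}$. Cover $[z_r,R]$ by consecutive intervals $[Z,Z(1+\Delta/R)]$. On such an interval, we may restrict $n$ to the set
\[
\mathcal N_Z=\{n\geq1\colon|Z\sqrt n-r|\leq2\Delta\}\subseteq[1,4N],\qquad N:=(R/Z)^2\ll K^{1+2\eps}.
\]
Each $n$ lies in $O(\log K)$ of these sets. Indeed, it lies in $O(1)$ of them if $|r|\geq4\Delta$, and otherwise there are only $O(\log K)$ values of $Z$.

Since $\int|W|\,d^\times u\ll K^{-1/2}$, replacing $\omega$ by $\omega_0$ changes the sum by
\[
\ll(Kz)^{-1/2}\sum_{n\leq4N}|c(n)|n^{-3/4}\ll1.
\]
By Minkowski's inequality in $u$, the integral over $x$ and over one $z$-interval is then
\[
\ll\frac1{K^2Z}\sup_{\frac12\leq u\leq2}\int_Z^{Z+\Delta/\sqrt N}\int_0^1\Big|\sum_{n\in\mathcal N_Z}\frac{c(n)}{n^{1/4}}e(nx+2z\sqrt{nu})\Big|^4dx\,dz.
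\]
We majorize the $z$-interval by a Fej\'er kernel and expand. This gives
\[
\ll\frac{\Delta}{K^2R}\sum\prod_{i=1}^4\frac{|c(n_i)|}{n_i^{1/4}},
\]
where the sum runs over $n_1,\ldots,n_4\in\mathcal N_Z$ with
\[
n_1+n_2=n_3+n_4,\qquad|\sqrt{n_1}+\sqrt{n_2}-\sqrt{n_3}-\sqrt{n_4}|\ll\sqrt N/\Delta.
\]
(This is a simple case of the first spacing problem in the Bombieri--Iwaniec method.) Write $n_3=n_1+h_1$ and $n_4=n_1+h_2$. The second derivative of $\sqrt x$ has constant sign and size $\gg N^{-3/2}$ on $[1,4N]$, so the inequality forces $|h_1h_2|\ll N^2/\Delta\ll K^{1+3\eps}$. Also $|h_1|,|h_2|\leq4N$. Each $n_1$ therefore occurs in $O(K^{1+4\eps})$ quadruples, and by symmetry the same holds for each $n_i$.

By the arithmetic-geometric mean inequality, the sum is $\ll K^{1+4\eps}\sum_{n\in\mathcal N_Z}|c(n)|^4/n$. Summing over $Z$ and using \eqref{eq:cuspfourth}, we obtain $O(K^{6\eps}/R)$ for each $r$. The integral of this over $|r|\leq K^2$ is $O(K^{7\eps})$.
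\end{proof}

\subsection{An estimate for Kirillov functions}

Fix $v_1\in C_c^\infty(0,\infty)$ with $v_1=1$ on $[\frac12,2]$. For $Y>0$ and $\tau_1\in\R$, put
\[
\Theta(y)=e^{-iTy}y^{i\tau_1}v_1(y/Y).
\]

\begin{lemma}\label{lem:local}
Let $\varpi$ be as in Section \ref{sec:kirillov}, with parameter $\nu$, and let $W$ be a smooth vector in its Kirillov model. Fix $\frac14<\alpha<\frac12$, taking $\alpha=\frac13$ if $\varpi$ is exceptional. Then
\[
\Big|\int_0^\infty W(y)\Theta(y)d^\times y\Big|^2\ll_\alpha\frac{(K^2Y)^{2\alpha}}{1+TY}(1+|\nu|)^{1-4\alpha}\big(\|W\|^2+K^{-4}\|\sF W\|^2\big).
\]
\end{lemma}

\begin{proof}
The Mellin transform $\widetilde W(s)=\int_0^\infty W(y)y^{-s}d^\times y$ converges absolutely for $\re(s)\leq\alpha$, as does that of $\sF W$. By \eqref{eq:lie},
\[
f(s):=2\pi i\,\widetilde{\sF W}(s-1)=\big(\nu^2-(s-\tfrac12)^2\big)\widetilde W(s),\qquad\re(s)\leq\alpha,
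\]
and $f$ is holomorphic and bounded for $0\leq\re(s)\leq1$. Put $m(\tau)=(1+|\nu-i\tau|)(1+|\nu+i\tau|)$. The quadratic factor above is $O(m(\tau))$ at $s=i\tau$. At $s=\alpha+i\tau$ it has modulus $\asymp m(\tau)$, because $\re(\nu)\pm(\frac12-\alpha)$ is bounded away from zero. By Plancherel's theorem,
\[
\int_\R\frac{|f(i\tau)|^2}{m(\tau)^2}d\tau\ll\|W\|^2,\qquad\int_\R|f(1+i\tau)|^2d\tau\ll\|\sF W\|^2.
\]

Let $I_x(\tau_0)=\int_\R|f(x+i\tau)|^2e^{-2(\tau-\tau_0)^2}d\tau$. The three lines theorem for $L^2$-means, applied to $f(s)e^{(s-i\tau_0)^2}$, gives $I_\alpha\ll I_0^{1-\alpha}I_1^\alpha$. We multiply by $m(\tau_0)^{2\alpha-2}$, integrate over $\tau_0$, and apply H\"older's inequality. Since $m(\tau)/m(\tau_0)\leq(1+|\tau-\tau_0|)^2$ for all $\tau$ and $\tau_0$, we obtain
\begin{equation}\label{eq:interpolation}
\int_\R|\widetilde W(\alpha+i\tau)|^2m(\tau)^{2\alpha}d\tau\ll\|W\|^{2-2\alpha}\|\sF W\|^{2\alpha}\leq K^{4\alpha}\big(\|W\|^2+K^{-4}\|\sF W\|^2\big).
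\end{equation}

By Mellin inversion,
\[
\int_0^\infty W\Theta\,d^\times y=\frac1{2\pi}\int_\R\widetilde W(\alpha+i\tau)\int_0^\infty\Theta(y)y^{\alpha+i\tau}d^\times y\,d\tau.
\]
The inner integral is $O(Y^\alpha(1+TY)^{-1/2})$. This is trivial if $TY\leq1$. Otherwise, it follows from the first derivative test when $|\tau+\tau_1|$ is less than a small multiple of $TY$, and from the second derivative test when it is not. The lemma now follows from the Cauchy--Schwarz inequality, \eqref{eq:interpolation}, and the bound $\int_\R m(\tau)^{-2\alpha}d\tau\ll(1+|\nu|)^{1-4\alpha}$.
\end{proof}

\subsection{The off-diagonal terms}

Fix a Schwartz function $w_0\geq0$ such that $w_0\geq1$ on $[0,1]$ and $\varphi(x)=\int w_0(t)e^{-ixt}dt$ is supported in $[-1,1]$.

\begin{proposition}\label{prop:offdiag}
Let $V$ be smooth and supported in $[\frac12,TD]$, with $x^iV^{(i)}(x)\ll_i1$ for $i\geq0$. For positive integers $k,\ell\leq D$, we have
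\[
\mathcal O(k,\ell):=\sum_{km>\ell n}\frac{\lambda(m)\overline{\lambda(n)}}{\sqrt{mn}}V(m)\overline{V(n)}\Big(\frac{km}{\ell n}\Big)^{-iT}\varphi\Big(H\log\frac{km}{\ell n}\Big)\ll\sqrt{k\ell}\,DT^{-\eta+\eps}.
\]
\end{proposition}

\begin{proof}
Choose a $K$-bump $W_1$ that equals $K^{1/2}$ on $|y-1|\leq2/K$, and fix $v_0\in C_c^\infty(-1,1)$ with integral $1$. In each term, put $h=km-\ell n$, insert the factor $1=\int Kv_0(K(u-1))du$, and substitute $u=\ell ny/h$. Then $km/(\ell n)=1+y/u$ and $kmy/h=u+y$. The support of $\varphi$ forces $y\leq3/H\leq1/K$, so $W_1(u+y)=K^{1/2}$. Hence
\[
\mathcal O(k,\ell)=\sum_{h\geq1}\int_0^\infty e^{-iTy}\sum_{km-\ell n=h}\frac{\lambda(m)\overline{\lambda(n)}}{\sqrt{mn}}W_1\Big(\frac{kmy}h\Big)\mathcal G\Big(h,y,\frac{\ell ny}h\Big)d^\times y,
\]
where
\[
\mathcal G(h,y,u)=K^{\frac12}u\,v_0(K(u-1))V\Big(\frac{h(u+y)}{ky}\Big)\overline{V\Big(\frac{hu}{\ell y}\Big)}\varphi\big(H\log(1+\tfrac yu)\big)e^{iT(y-\log(1+\frac yu))}.
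\]
On the support of $\mathcal G$, we have $y\ll1/H$ and $h\ll TD^2y$. The last phase equals
\[
Ty(1-1/u)+T\big(y/u-\log(1+y/u)\big),
\]
where $Ty\ll K$, $u-1\ll1/K$, and $Ty^2\ll1$. It follows that
\[
(h\partial_h)^{i_1}(y\partial_y)^{i_2}\partial_u^{i_3}\mathcal G\ll_{i_1,i_2,i_3}K^{i_3+\frac12}.
\]

A smooth dyadic partition of unity splits $\mathcal G$ into $O((\log T)^2)$ pieces with $h/h_0,\,y/Y\in[\frac12,2]$, where
\begin{equation}\label{eq:ranges}
Y\ll K/T,\qquad1\ll h_0\ll D^2TY\ll D^2K.
\end{equation}
We apply Mellin inversion in $y$ and $h$ to each piece, with dual variables $i\tau_1$ and $i\tau_2$, and we keep the redundant cutoff $v_1(y/Y)$. The Mellin transform, multiplied by $(1+|\tau_1|+|\tau_2|)^3$, is a $K$-bump in $u$, uniformly in $\tau_1$ and $\tau_2$. By \eqref{eq:fourier}, it therefore suffices to bound
\[
\Sigma=\sum_{h\asymp h_0}h^{i\tau_2}\int_0^\infty\Phi_h(y/h)\Theta(y)d^\times y,\qquad\Phi(g)=\phi_{W_1}(\sa(k)g)\overline{\phi_{W_2}(\sa(\ell)g)},
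\]
for an arbitrary $K$-bump $W_2$.

Let $\Gamma=\Gamma_0(qk\ell)$. Conjugation by $\sa(k)$ or $\sa(\ell)$ preserves diagonal entries and maps $\Gamma$ to a subgroup of $\Gamma_0(q)$ of index $O((k\ell)^{1+\eps})$. Thus $\Phi$ is $\Gamma$-invariant. By the Cauchy--Schwarz inequality and Lemma \ref{lem:L4}, $\int_{\Gamma\backslash G}|\Phi|^2\ll k\ell T^\eps$. By the Leibniz rule, each of $K^{-2}\sF\Phi$, $K^{-2}\Omega\Phi$, and $K^{-4}\Omega\sF\Phi$ is a sum of $O(1)$ such products of forms attached to $K$-bumps, so it obeys the same bound. From \eqref{eq:plancherel}, we conclude that
\begin{equation}\label{eq:sobolev}
\int\Big(1+\frac{|\nu_\varpi|}K\Big)^4\big(\|W_\varpi\|^2+K^{-4}\|\sF W_\varpi\|^2\big)d\varpi\ll k\ell T^\eps.
\end{equation}

By \eqref{eq:spectral},
\[
\Sigma=\int\Big(\sum_{h\asymp h_0}\frac{\varrho_\varpi(h)}{h^{\frac12-i\tau_2}}\Big)\Big(\int_0^\infty W_\varpi(y)\Theta(y)d^\times y\Big)d\varpi.
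\]
We apply Lemma \ref{lem:local}, with $\alpha=\frac13$ for exceptional $\varpi$ and $\alpha=\frac12-\eps$ otherwise. Then we use the Cauchy--Schwarz inequality, \eqref{eq:sobolev}, and \eqref{eq:largesieve} on dyadic ranges $1+|\nu_\varpi|\asymp R$. Since $Y\gg T^{-2}$, this yields
\[
|\Sigma|^2\ll k\ell\,T^{O(\eps)}\bigg(\frac{K^2Y}{1+TY}\sum_{R=1,2,4,\ldots}\frac{R^2+h_0}{R^{1-4\eps}(1+R/K)^4}+\frac{(K^2Y)^{2/3}h_0}{1+TY}\bigg).
\]
The sum over $R$ is $O(K^{1+4\eps}+h_0)$. By \eqref{eq:ranges}, we arrive at
\[
|\Sigma|^2\ll k\ell D^2T^{O(\eps)}\Big(\frac{K^3}T+\Big(\frac{K^3}T\Big)^{2/3}\Big).
\]
The proposition follows, because $K^3/T=T^{-3\eta}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:moment}]
We first replace $L(s)$ by the Dirichlet polynomial
\[
L^\flat(s)=\sum_n\frac{\lambda(n)}{n^s}\psi\Big(\frac{\log(n/T)}\LL\Big),
\]
using Ramachandra's reflection argument. Let $s=\frac12+it$ with $T\leq t\leq2T$. By \eqref{eq:Psi}, a contour shift, and the functional equation,
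\[
L(s)=L^\flat(s)-\frac1{2\pi i}\int_{(-B)}\mathcal X(s+z)\overline{L(s-\bar z)}\,T^z\Psi(z\LL)\frac{dz}z.
\]
On this line, $L(s-\bar z)=L^\flat(s-\bar z)+O(T^{1-B})$. By \eqref{eq:stirling} and \eqref{eq:Psi}, the error contributes $O(TD^{-2B/3})$, which is $O(1/T)$ for large $B$. We move the remaining integral to $z=(-1+iu)/\LL$, $u\in\R$. There $\mathcal X(s+z)T^z\ll1+|u|$, because $\LL\asymp\log T$. Hence
\[
L(s)\ll|L^\flat(s)|+\int_\R\Big|L^\flat\Big(s+\frac{1+iu}\LL\Big)\Big|\frac{du}{(1+|u|)^B}+\frac1T.
\]
By Minkowski's inequality, it suffices to find a constant $C$ such that
\begin{equation}\label{eq:goal}
\int_\R w_0\Big(\frac{t-T}H\Big)\big|L^\flat(\tfrac12+it+\xi/\LL)M(\tfrac12+it)\big|^2dt\ll H(1+|\xi|)^C,\qquad0\leq\re(\xi)\leq1.
\end{equation}

Let $V(x)=x^{-\xi/\LL}\psi(\log(x/T)/\LL)$, multiplied by a fixed smooth cutoff that vanishes for $x\leq\frac12$ and equals $1$ for $x\geq1$. Then $x^iV^{(i)}(x)\ll_i(1+|\xi|)^i$. Put
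\[
x_k=\mu_\pi(k)\psi\Big(\frac{\log k}{\LL}\Big),\qquad c(n)=\sum_{km=n}x_k\lambda(m)V(m).
\]
The left side of \eqref{eq:goal} equals
\[
H\varphi(0)\sum_{n\leq TD^2}\frac{|c(n)|^2}n+2H\re\sum_{k,\ell\leq D}\frac{x_k\overline{x_\ell}}{\sqrt{k\ell}}\mathcal O(k,\ell).
\]
Proposition \ref{prop:offdiag} uses finitely many derivatives of $V$, and $|x_k|\leq d_2(k)k^\theta$. The second term is therefore $\ll H(1+|\xi|)^CD^{3+2\theta}T^{-\eta+2\eps}$. This is acceptable, since $D\ll T^{\eta/4}$ and $3+2\theta<4$.

For the first term, note that $V(m)=f(\log m/\LL)$ for $m\geq1$, where $f$ is smooth, has support in a bounded interval depending only on $\kappa$, and satisfies $f^{(i)}\ll_i(1+|\xi|)^i$. Thus $V(m)=\int\widehat f(v)m^{-iv/\LL}dv$ with $\widehat f(v)\ll(1+|\xi|)^B(1+|v|)^{-B}$. In the notation of \eqref{eq:bu},
\[
c(n)=\int_\R\int_\R\widehat\psi(u)\widehat f(v)n^{-iv/\LL}b_{u-v}(n)\,du\,dv.
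\]
Minkowski's inequality and Lemma \ref{lem:sieve} give $\sum_{n\leq TD^2}|c(n)|^2/n\ll(1+|\xi|)^C$ for a suitable $C$. This proves \eqref{eq:goal}.
\end{proof}

\section{Proof of Corollary \ref{cor:fractional}}

We follow Landau. Integrate $x^sL'(s,\pi)/L(s,\pi)$ around a rectangle with vertical sides on $\re(s)=-1$ and $\re(s)=2$. By \cite[Proposition 5.7]{IK}, we can place the horizontal sides within distance $1$ of the heights $T$ and $T+H$ so that the integrand is $O_x((\log T)^2)$ on them. This adds or removes $O(\log T)$ zeros.

Termwise integration shows that the right side contributes $-\frac H{2\pi}\Lambda_\pi(x)+O_x(1)$. On the left side, we use the functional equation. The resulting Dirichlet series contributes $O_x(1)$ because $x>1$. The gamma factors contribute $O_x(\log T)$, by Stirling's formula and an integration by parts. Hence
\[
\sum_{T<\gamma\leq T+H}x^{\rho}=-\frac H{2\pi}\Lambda_\pi(x)+O_x((\log T)^2).
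\]
As in \cite[Section 4]{BLTZ}, we pair each zero $\rho$ with $1-\bar\rho$. Since $x^\delta+x^{-\delta}-2\ll_x\delta^2$ for $0\leq\delta\leq\frac12$, Corollary \ref{cor:selberg} gives
\[
\sum_{T<\gamma\leq T+H}(x^{\rho-\frac12}-x^{i\gamma})\ll_x\int_0^{1/2}\delta\,N_\pi(\tfrac12+\delta;T,H)\,d\delta\ll\int_0^{1/2}H^{1-\delta}d\delta\ll\frac H{\log T}.
\]
This proves the asymptotic. The equidistribution follows from Weyl's criterion, on taking $x=e^{2\pi|\bm m\cdot\bm\alpha|}$ for each nonzero $\bm m\in\Z^n$. \qed

\end{document}
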